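# The maximum radiated energy of high speed collisions of two black holes is bounded away from the total energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical searches have raised the largest known radiated fraction in an encounter of two black holes from about 32% to over 65%. It has been conjectured that this fraction tends to 100% at the merger threshold as the Lorentz factor grows. Assuming cosmic censorship and the usual shock wave limit, we show that it does not. For every $B$ there is an $\eta(B)>0$ such that $E_{rad}/M_{ADM}\le 1-\eta(B)$ for all impact parameters $b\le BM_{ADM}$, whatever the masses, spins and speeds. Each hole crosses a focus of its own gravitational field, lensed by its companion. The tidal field there hides from infinity an explicit closed surface whose area is independent of the rest masses. We obtain this field by a matched asymptotic expansion whose parameter can be made arbitrarily small at any impact parameter. We do not determine $\eta$ numerically.

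## I. Introduction

High energy collisions of black holes test radiation bounds and cosmic censorship, and they model particle scattering above the Planck energy. A basic question is how much of the total energy $M=M_{ADM}$ can leave as gravitational waves.

Full numerical simulations give about 14% for headon collisions [1]. Grazing encounters near the merger threshold, $b\approx2.5M$ at high speed [2], are more efficient [3]. Healy, Ciarfella and Lousto [4] surveyed 769 configurations and estimated a maximum of $32\%\pm2\%$, with little dependence on spin. Zhu, Pretorius and Stone [5] have since found over 65% at Lorentz factor $\gamma\approx5.1$, and concluded that their data cannot yet be extrapolated to $\gamma\to\infty$.

That limit is disputed. Pretorius and Khurana [6] speculated that all the kinetic energy is radiated at the threshold. Sperhake *et al.* [7] inferred from runs with $\gamma\le2.5$ that the holes absorb about half of it, but the resulting ceiling is exceeded in [5]. Page [8,9] argued that absorption becomes negligible at large $\gamma$, and conjectured that $E_{rad}/M\to1$ at the threshold (Conjecture 2 of [9]).

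Known upper bounds do not decide the matter. For equal nonspinning holes the area theorem [10] gives

$$
E_{rad}/M\le 1-\frac{1}{\sqrt2\,\gamma},\tag{1}
$$

which tends to one. Eardley and Giddings [11], extending Penrose's headon construction, found trapped surfaces in the limit $\gamma\to\infty$ for $b\le1.609M$, with a remnant mass of at least $0.45M$. Yoshino and Rychkov [12] reached $b\approx1.69M$. Both ranges end well short of the threshold.

Here we derive, for every finite $B$, the bound

$$
E_{rad}/M\le1-\eta(B),\qquad \eta(B)>0,\qquad b\le BM,\tag{2}
$$

with $\eta$ independent of the masses, spins and speeds.

The idea that focusing can create or enlarge individual horizons is not ours. It appears in [7,13,14], Page raised black hole formation by the shocks as a possible objection to his conjecture, and the holes in [5] are seen to grow as they cross lensed wakes. The caustic of the shocks was studied by D'Eath [15], and a related logarithm occurs in the radiated energy computed by Gruzinov and Veneziano [16]. What we add is a derivation that the first caustic already produces a horizon of finite size, at every impact parameter.

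## II. Techniques

We set $G=c=1$, exclude incoming radiation, and make the two assumptions that are customary for bounds of this type.

(a) Weak cosmic censorship holds, and the system settles to one or more Kerr holes. The area theorem then applies, and the final total horizon area $\mathcal A_f$ satisfies

$$
M-E_{rad}\ge(\mathcal A_f/16\pi)^{1/2}.\tag{3}
$$

(b) When the rest masses tend to zero at fixed $M$ and $b$, the geometry tends to the collision of two Aichelburg–Sexl shocks [15,17]. The spins drop out, because the Kerr parameters are bounded by the rest masses.

### A. The shock geometry

We take $b$ as the unit of length and boost along the collision axis so that the null momenta are $P_1=\kappa/4$ and $P_2=1/4$. Since $M^2=2P_1P_2$, the only parameter is

$$
\kappa=8M^2/b^2 .\tag{4}
$$

It is not assumed small. Outside the interaction region $U>0$, $v>0$, the metric is exactly [11]

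$$
\begin{aligned}
ds^2&=-2\,dU\,dv+(E^2)_{ij}\,dX^idX^j,\\
E_{ij}&=\delta_{ij}-\kappa U_+\,\partial_i\partial_j\ln|\mathbf X|-v_+\,\partial_i\partial_j\ln r ,
\end{aligned}\tag{5}
$$

where $f_+=\max(f,0)$ and $\mathbf X=(X,Y)=(r\sin\phi,\;r\cos\phi-1)$. Hole 1 lies at $U=0$, $\mathbf X=0$, and hole 2 at $v=0$, $r=0$.

Consider the region $U\le0$, $|\mathbf X|=O(\rho)$, with $\rho\ll1$. Rescale $\mathbf X$ by $\rho$, and $U$ and the metric by $\rho^2$. Up to $O(\rho)$ errors in the metric and its derivatives, Eq. (5) becomes a plane wave:

$$
E=\mathrm{diag}(E_x,E_y),\qquad E_x=1-v_+,\qquad E_y=1+v_+ .\tag{6}
$$

We write $A=\det E$. For $v>0$ this region is flat, with Minkowski coordinates $v$ and

$$
x=E_xX,\qquad y=E_yY,\qquad u=U-\frac{x^2}{2E_x}+\frac{y^2}{2E_y}.\tag{7}
$$

### B. A necessary condition for escape

If a compact spacelike surface $S$ is visible from future null infinity, the boundary of its future has a future complete generator [18, Sec. 9.2]. We call this an *escaping ray*. It has no focal point, never crosses another light ray from $S$, and is orthogonal to $S$ wherever $S$ is smooth.

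Let $K$ be the symmetric $2\times2$ optical matrix of the rays normal to $S$, in a parallel frame. Let $\mathcal R$ be the tidal matrix and $\lambda$ the affine parameter. In vacuum,

$$
K'=-K^2-\mathcal R,\qquad \theta'=-\mathrm{tr}\,K^2,\qquad\theta=\mathrm{tr}\,K .\tag{8}
$$

A negative $\theta$ leads to a focal point. An escaping ray therefore has $\theta\ge0$ throughout, and so $\int\mathrm{tr}K^2\,d\lambda\le\Theta$, where $\Theta=\theta(0)$.

Define the strain along the ray by

$$
\Psi''=-\mathcal R_{yy},\qquad\Psi(0)=\Psi'(0)=0 .\tag{9}
$$

Equation (8) gives $\Psi'=K_{yy}-K_{yy}(0)+\int_0^\lambda(K^2)_{yy}\,d\lambda$. By the Cauchy–Schwarz inequality, on every affine interval of length $\delta$,

$$
|\Psi(\lambda+\delta)-\Psi(\lambda)|\le(\Theta\delta)^{1/2}+\big(\Theta+|K_{yy}(0)|\big)\,\delta .\tag{10}
$$

This condition is exact. We will construct a surface whose only candidate escaping rays violate it.

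Three parameters are chosen in turn: a small $\Delta$, a large $R$, and finally a small size $\rho$. We drop relative errors that vanish as $\rho\to0$ at fixed $\Delta$ and $R$. The positive constants $c$ and $C$, and those implied by $O(\cdot)$ below, depend only on $\kappa$.

## III. A closed surface around each hole

### A. Construction

As in [11], the surface consists of two caps on null hypersurfaces. As in [12], we use part of the shock front after the collision.

The first cap, $S_1$, is $U=0$, $v=V(\mathbf X)\le1-\Delta$. Its level sets $V=v$ are the ellipses $X^2/\alpha^2+Y^2/\beta^2=1$, where

$$
\frac{d\alpha}{dv}=\frac{c_x\beta}{\mu},\qquad
\frac{d\beta}{dv}=\frac{c_y\alpha}{\mu},\qquad
c_i=\frac{A^{1/2}}{E_i^2},\qquad
\mu=\frac{\kappa}{2+e^{v}},\tag{11}
$$

and $\alpha(0)=\beta(0)=\rho$. Both axes increase with $v$, so the ellipses are nested. Appendix A shows that the outgoing expansion is

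$$
\theta=\frac{\mu'}{\mu}\,|\nabla V|^2<0 .\tag{12}
$$

For $v\le0$ the level sets are circles of radius $s=|\mathbf X|$, and $s\,dV/ds=\mu<\kappa/2$. In the *core* $V<-\kappa$ we multiply $dV/ds$ by a smooth cutoff that vanishes near $s=0$. The cap is then a compact disk, and in the core

$$
V\le-\kappa,\qquad 0\le s\,dV/ds\le\kappa/2 .
$$

The second cap, $S_2$, lies on $v=1-\Delta$ and has the same rim:

$$
U=W(\mathbf X)=-h\left(1-\frac{X^2}{\alpha^2}-\frac{Y^2}{\beta^2}\right),\qquad
h=(1+\Delta)\frac{A^{1/2}\alpha\beta}{\mu},\tag{13}
$$

with all functions of $v$ evaluated at $1-\Delta$. On the rim (Appendix A),

$$
|\nabla V|\,|\nabla W|=2(1+\Delta)>2 .\tag{14}
$$

We displace $S=S_1\cup S_2$ slightly along the Killing vector $-\partial_U$, so that it lies ahead of shock 1. The inequalities (12) and (14) are strict, so they also hold in the exact metric (5) for small $\rho$.

### B. Rays that cannot escape

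*Ingoing normals.* These are the null geodesics along $\partial_v$ from $S_1$ and along $\partial_U$ from $S_2$. The two with the same $\mathbf X$ cross on $v=1-\Delta$.

*Rays from the rim.* Let $n$ be the outward unit normal of the rim at fixed $U$ and $v$. The null vectors orthogonal to the rim are $\ell=\partial_v+p\,n+\tfrac12p^2\partial_U$, including the limit $p\to\infty$. The inward tangents to the caps are

$$
\tau_1=-n-|\nabla V|\,\partial_v,\qquad \tau_2=-n-|\nabla W|\,\partial_U .
$$

If $\ell\cdot\tau_i>0$, the ray enters the timelike future of $S_i$. Escape therefore needs $|\nabla W|\le p\le2/|\nabla V|$, which Eq. (14) forbids.

*Outgoing normals of $S_1$ outside the core.* These focus, by Eq. (12). At $v=0$ the cap is $C^1$ and the inequality holds on both sides.

*Outgoing normals of the core.* The central ray hits the hole. The others enter the flat region $U>0$, $v<0$, whose Minkowski null coordinate is $\bar v=v-\kappa\ln s$ on the shock. A ray starting at radius $s$ emerges with transverse velocity $-k/s$ per unit $U$, where $k=\kappa-s\,dV/ds\in[\kappa/2,\kappa]$. It reaches the axis at

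$$
U=s^2/k,\qquad\bar v=V-\kappa\ln s+k/2 .
$$

At this $U$, the first signal from the collision plane $U=v=0$ reaches the axis at

$$
\bar v=\min_{s'}\left(\frac{s'^2}{2U}-\kappa\ln s'\right)=\frac\kappa2-\kappa\ln s-\frac\kappa2\ln\frac\kappa k .
$$

This is later, since $V\le-\kappa<-\frac\kappa2\ln2$. The ray is thus still in the flat region when it crosses the other rays from its circle.

Only the outgoing normals of $S_2$ remain.

### C. The remaining rays

In the coordinates (7), $S_2$ is the paraboloid $u=-h+\tfrac12(Q_xx^2+Q_yy^2)$, with

$$
Q_x=2(1+\Delta)\frac{\alpha'}{\alpha}-\frac1\Delta,\qquad
Q_y=2(1+\Delta)\frac{\beta'}{\beta}+\frac1{E_y}.\tag{15}
$$

We use $v$ as the affine parameter. The rays have slopes $(Q_xx,Q_yy)$ and $K(0)=\mathrm{diag}(Q_x,Q_y)$. In particular, **$\Theta=Q_x+Q_y$ does not depend on $\rho$.**

Put $\epsilon=1-v$. For $0\le v<1$ we have $c_x=\epsilon^{-3/2}(2-\epsilon)^{1/2}$ and $c_y=\epsilon^{1/2}(2-\epsilon)^{-3/2}$. Since $\beta$ increases, Eq. (11) gives $\alpha\le C\beta\epsilon^{-1/2}$, and then $\beta'\le C\beta$. Hence $\beta$ and $\beta'$ are $O(\rho)$ up to $v=1$, and

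$$
\alpha'=\tfrac12\alpha_*\epsilon^{-3/2}+O(\rho\,\epsilon^{-1/2}),\qquad
\alpha=\alpha_*\epsilon^{-1/2}+O(\rho),
$$

where $\alpha_*$ is a positive multiple of $\rho$.

It follows that $h\ge c\rho^2$, and that $|x|\le\alpha\Delta=O(\rho\Delta^{1/2})$ on $S_2$. The leading terms cancel in $Q_x\alpha\Delta=2(1+\Delta)\alpha'\Delta-\alpha$, so both slopes are $O(\rho)$.

Let $w=u-y^2/2E_y$. On $S_2$ it equals $-h(1-Y^2/\beta^2)+\tfrac12Q_xx^2$, and along a ray it changes at a rate $O(\rho^2)$. A ray starting at the label $Y$, continued as a straight line over $|v-1|\le\Delta$, therefore obeys

$$
\begin{aligned}
&x=O(\rho\Delta^{1/2}),\qquad y/E_y=Y+O(\rho\Delta),\\
&w\le-c\rho^2\left(1-Y^2/\beta^2\right)+C\rho^2\Delta^{1/2}.
\end{aligned}\tag{16}
$$

## IV. Crossing the caustic

### A. The field near the focus

By Eq. (5), the generators of shock 1 on a ring of constant $r$ meet at $v=r^2$. These foci form a spacelike curve $\Gamma$. Its tangent is the radial direction of the front, modulo the generator, and so is orthogonal to the whole ring. Hole 1 belongs to the ring $r=1$ and reaches $\Gamma$ together with it.

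Use Fermi coordinates about $\Gamma$, with inertial coordinates $(t,x,z)$ in each normal space. The front is the cone $t=-\varpi$, where $\varpi=(x^2+z^2)^{1/2}$, and the hole moves along $t=z$, $x=0$. The null plane tangent to the cone along the generator $\phi$ is $T_\phi=0$, where

$$
T_\phi=w+x\sin\phi+z(1-\cos\phi),\qquad w=t-z .\tag{17}
$$

On our rays, to leading order in $\rho$, the coordinates $x$ and $w$ are those of Eq. (16). The ring label is $r-1=y/E_y$, and $z=v-1+O(\rho)$.

The initial shock amplitude $\partial_i\partial_j\ln|\mathbf X|$ has eigenvalues $\pm|\mathbf X|^{-2}$. Its radial component is

$$
a=\frac1{|\mathbf X|^2}-\frac{2(r-\cos\phi)^2}{|\mathbf X|^4}.\tag{18}
$$

In a parallel frame, the amplitude of an impulsive wave varies exactly as $A^{-1/2}$. This follows by taking the jump of the transport equation for the transverse shear, whose source terms are continuous. Let $2\psi$ be the metric perturbation along $\Gamma$. Just behind the front, and for $r\simeq1$,

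$$
\psi=-\frac{\kappa a\,U}{A^{1/2}}\simeq-\frac{\kappa a\,(t+\varpi)}{\sqrt{2\varpi}},\tag{19}
$$

where the second form holds on approaching the focus.

Near the focus, derivatives along $\Gamma$ and nonlinear terms are small (Sec. IV C). Then $\psi$ obeys the flat wave equation in $(t,x,z)$. The solution with the incoming data (19) is

$$
\psi=-\frac\kappa\pi\int_{-\pi}^{\pi}d\phi\;a\,(T_\phi)_+^{1/2}.\tag{20}
$$

Indeed, each term is a plane wave, and the sum vanishes ahead of the front. Just behind the generator $\phi_0$ we have $T_\phi\simeq U-\tfrac12\varpi(\phi-\phi_0)^2$. Its square root integrates to $\pi U/\sqrt{2\varpi}$, which reproduces Eq. (19). Appendix B gives a second derivation.

### B. The strain along the rays

Let $\delta=R\rho$, and let $p_0$ and $p_1$ be the points of a ray with $z=0$ and $z=\delta$. Up to $p_1$, every generator with $T_\phi>0$ satisfies

$$
|\mathbf X|\ge c(\rho+|\phi|),\qquad
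T_\phi\le C\left(\Delta^{1/2}\rho\,|\mathbf X|+\delta\,|\mathbf X|^2\right).\tag{21}
$$

For the first inequality, use $|\mathbf X|^2=(r-1)^2+2r(1-\cos\phi)$. If the ray starts at $|Y|\ge\beta/2$, then $|r-1|\ge c\rho$. Otherwise $w\le-c\rho^2$ by Eq. (16), and so $T_\phi<0$ for $|\phi|\le\rho$. The second inequality then follows from Eqs. (16) and (17).

For a ray orthogonal to $\Gamma$, the linearized curvature is $\mathcal R_{yy}=-\psi''$, so that $\Psi=\psi$. Our rays are tilted by $O(\rho)$. This rotates the polarization of each plane wave, relative to the frame of the ray, through an angle $O(\rho/|\mathbf X|)$. Since $r-\cos\phi=O(\rho+\phi^2)$, Eq. (18) gives

$$
\Psi=-\frac\kappa\pi\int d\phi\;\tilde a\,(T_\phi)_+^{1/2},\qquad
\tilde a=\frac1{|\mathbf X|^2}+O\!\left(\frac{\rho}{|\mathbf X|^3}+1\right).\tag{22}
$$

Let $D_\phi$ be the increase of $(T_\phi)_+^{1/2}$ from $p_0$ to $p_1$. A null phase cannot decrease along a causal curve, so $D_\phi\ge0$. The slopes are $O(\rho)$, so $T_\phi$ increases by at most $C\delta(\rho+|\phi|)^2$. Hence $D_\phi\le C\delta^{1/2}|\mathbf X|$.

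By Eq. (21), the error term in $\tilde a$ then contributes $O(\delta^{1/2})$, and

$$
\Psi(p_0)-\Psi(p_1)=I+O(\delta^{1/2}),\qquad
I=\frac\kappa\pi\int d\phi\,\frac{D_\phi}{|\mathbf X|^2}.\tag{23}
$$

The integrand of $I$ is nonnegative, so for a lower bound we keep only $1/R\le|\phi|\le1$. There $|w+x\sin\phi|\le C\rho|\phi|$ and $|\mathbf X|^2\simeq2(1-\cos\phi)$. Therefore

$$
\frac{D_\phi}{|\mathbf X|^2}\ge\frac{\delta^{1/2}}{\sqrt2\,|\phi|}-\frac{C\rho^{1/2}}{|\phi|^{3/2}} .
$$

Integrating, and using $\rho R=\delta$, we obtain

$$
I\ge\frac\kappa\pi\,(2\delta)^{1/2}\,(\ln R-C)\tag{24}
$$

for every ray from $S_2$. Each logarithmic interval of the ring adds the same strain, because the shock amplitude grows as $\phi^{-2}$ toward the hole.

### C. Accuracy of the expansion

Three kinds of correction have been omitted.

*Corrections to the incoming wave.* The past light cone of a point on a ray meets the collision plane in a strip of radial halfwidth $T_\phi^{1/2}$ (Appendix B). It reaches a depth $U\le T_\phi$ behind the front. The transverse scale of the data there is $|\mathbf X|$. Higher terms in the incoming profile and derivatives along $\Gamma$ are therefore controlled by

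$$
T_\phi/|\mathbf X|^2\le C\Delta^{1/2}.
$$

In particular, the strip contains neither hole. The strong field regions where the holes cross each other's shocks lie outside the past of these ray segments, whatever the value of $\kappa$.

*Nonlinear terms.* With translation invariance along $\Gamma$, write

$$
ds^2=e^{-2\psi}g_{ab}\,d\xi^ad\xi^b+e^{2\psi}(dl+\nu_a\,d\xi^a)^2,
$$

where $\xi=(t,x,z)$ and $l$ runs along $\Gamma$. In terms of the twist potential $\omega$, the full vacuum equations are [19]

$$
\begin{aligned}
&\Box\psi=-\tfrac12e^{-4\psi}(\nabla\omega)^2,\qquad\Box\omega=4\nabla\psi\cdot\nabla\omega,\\
&R_{ab}=2\,\partial_a\psi\,\partial_b\psi+\tfrac12e^{-4\psi}\partial_a\omega\,\partial_b\omega .
\end{aligned}\tag{25}
$$

They contain no length scale, and their expansion parameter is the amplitude of $\psi$ and $\omega$. At first order $\omega$ has the form (20), with the other polarization. Equation (21) gives

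$$
|\psi|+|\omega|\le C\int d\phi\,\frac{(T_\phi)_+^{1/2}}{|\mathbf X|^2}
\le C\left[\Delta^{1/4}+\delta^{1/2}\ln\frac1\rho\right],\tag{26}
$$

and the last term vanishes with $\rho$. The fields thus stay small and continuous through the caustic, although the curvature is large.

The second order corrections to $\psi$ and $\omega$ are $-\omega^2/4$ and $2\psi\omega$. Both first order fields change by $O(I)$ between $p_0$ and $p_1$, so these terms alter Eq. (23) by $O(\Delta^{1/4})I$. The curvature of $g_{ab}$ is quadratic in the amplitude.

*Phase shifts.* This curvature needs separate attention, because $\delta$ is far shorter than the time scale of the waves with $|\phi|\sim\rho$. Under the rescaling of Sec. II A, those waves form a background that is independent of $\rho$ and $R$, and within $O(\Delta^{1/4})$ of flat space.

The waves retained in Eq. (24) have $T_\phi/(1-\cos\phi)=v-1+O(R\rho)$. They form one thin pulse on the null surface $v=1$, whose width and amplitude tend to zero with $\rho$. Its self-interaction is therefore negligible, and it crosses the background by geometric optics. It keeps its profile along each generator, while its amplitude changes by a factor $1+O(\Delta^{1/4})$.

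The background can delay this pulse as a whole. That is immaterial, since $p_0$ and $p_1$ can be defined by the phases of the pulse. It can also shift the pulse sideways, relative to the ray, by a small fraction of $\rho$, but Eq. (24) used only $x=O(\rho)$. The same applies to the waves with $\rho\ll|\phi|<1/R$, which only add to $I$.

Together, the corrections replace Eq. (23) by

$$
\Psi(p_0)-\Psi(p_1)\ge\left(1-C\Delta^{1/4}\right)I-C\delta^{1/2}.\tag{27}
$$

This is the one step obtained by perturbation theory. Its errors have been estimated by power counting, and we do not claim a convergence theorem. The argument below needs only that the coefficient of $I$ be positive.

## V. Bound on the radiated energy

Fix $\Delta$ small enough that $\sqrt2\,(1-C\Delta^{1/4})\ge1$. This fixes $\Theta$. If $\Theta<0$, no ray from $S_2$ escapes. Otherwise Eqs. (10), (24) and (27) show that an escaping ray would need

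$$
\frac\kappa\pi\ln R-C\le\Theta^{1/2}+\big(\Theta+|Q_y|\big)(R\rho)^{1/2}.\tag{28}
$$

Choose $R$ so that the left side exceeds $\Theta^{1/2}+1$. Then choose $\rho$ so small that the last term is below one and all the earlier estimates hold. Equation (28) now fails, so $S$ has no escaping ray and lies inside the event horizon.

The size $\rho$ depends only on $\kappa$. At fixed $\rho$, a sufficiently large finite boost smooths the shocks over distances much smaller than every scale used above. The strict inequalities and focal points of Sec. III persist, and rays passing very close to the hole are captured or bent across the axis. The increment (23) involves only values of a continuous function, so it persists too. Thus $S$ is hidden for all sufficiently small rest masses.

To bound the area, consider the part $|\mathbf X|<\rho$ of $S_1$. It lies on a null plane in the flat region before the collision. Each generator of that plane with $|\mathbf X|<\rho$ comes from past null infinity and reaches $S_1$, so it crosses the event horizon on the way.

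The area of a section of a null plane equals its transverse projected area. These crossings therefore form a piece of a horizon section of area $\pi\rho^2$. Restoring $b$, the area theorem and Eq. (3) give

$$
\mathcal A_f\ge\pi\rho^2b^2,\qquad
\frac{E_{rad}}{M}\le1-\frac{\rho\,b}{4M}.\tag{29}
$$

Finally, suppose that Eq. (2) fails for some $B$. Then there is a sequence of encounters with $b\le BM$ and $E_{rad}/M\to1$. A Kerr hole of mass $m$ has area at least $8\pi m^2$, so the area theorem forces both rest masses to vanish relative to $M$. Pass to a subsequence on which $b/M$ converges.

If the limit is below $1.6$, the bound of [11] gives a contradiction. Otherwise $\kappa$ has a finite positive limit. The constants above are uniform for $\kappa$ in a compact subset of $(0,\infty)$, so Eq. (29) holds with one fixed $\rho$, which is again a contradiction. This establishes Eq. (2).

## VI. Conclusions and Discussion

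Under assumptions (a) and (b), a finite fraction of the energy of a two black hole encounter ends up in horizon mass, however small the initial rest masses are. An upper bound on the radiated fraction that is uniform in the boost was previously available only for $b\lesssim1.69M$. It now extends to every bounded range of $b/M$, including the region where the maxima of [3–5] are found.

Simulations place the merger threshold at a finite $b/M$ [2,5], as the conjectures of complete radiation also suppose. Equation (2) therefore excludes the speculation of [6], Conjecture 2 of [9], and the horizonless massless inspiral proposed in [8]. The absorption estimate of [9] uses the mean wave intensity in the interaction region, whereas each hole passes through a focus of its own field.

If the holes separate, the construction applies to each of them. Each then has an irreducible mass of at least $\rho b/4$, so their final Lorentz factors remain bounded as the initial ones diverge. This supports the qualitative conclusion of [7] that absorption limits the efficiency.

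We have not raised the 65% record or improved the remnant spin of [4], and we give no numerical ceiling. The construction needs $\rho\ll1/R$, so the resulting $\eta$ is small, and exponentially small at large $b/M$. We therefore do not exclude an efficiency that approaches one along a sequence with $b/M\to\infty$. Only the first caustic was used here, and the later crossings seen in [5] may lower the true maximum considerably.

## Appendix A: Expansion of the first cap

In the plane wave (6), let $q=E^2$ and $\chi=\tfrac12\partial_vq$. The tangents to $S_1$ are $e_i=\partial_i+V_i\partial_v$, and its outgoing normal is

$$
\ell=\partial_U+q^{ij}V_j\partial_i+\tfrac12|\nabla V|^2\partial_v .
$$

The nonzero Christoffel symbols are $\Gamma^U_{ij}=\chi_{ij}$ and $\Gamma^i_{vj}=\chi^i{}_j$. Hence

$$
\begin{aligned}
\theta&=-q^{ij}\,\ell\cdot\nabla_{e_i}e_j
=q^{ij}V_{ij}+\tfrac12\,\mathrm{tr}\chi\,|\nabla V|^2-2\chi^{ij}V_iV_j\\
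&=A^{-1/2}\left[\partial_X(c_xV_X)+\partial_Y(c_yV_Y)\right],
\end{aligned}\tag{A1}
$$

with the coefficients evaluated at $v=V$. Define

$$
\sigma=\frac{2\alpha\beta}{\mu},\qquad
N=\frac{c_xX^2}{\alpha^4}+\frac{c_yY^2}{\beta^4},\qquad
L=\frac{c_x^2X^2}{\alpha^6}+\frac{c_y^2Y^2}{\beta^6}.
$$

Equation (11) says that $(\alpha^2)'=\sigma c_x$ and $(\beta^2)'=\sigma c_y$. Differentiating the equation of the ellipse gives

$$
V_X=\frac{2X}{\alpha^2\sigma N},\qquad V_Y=\frac{2Y}{\beta^2\sigma N},\qquad
|\nabla V|^2=\frac{4}{A^{1/2}\sigma^2N}.\tag{A2}
$$

In the bracket of Eq. (A1), the derivatives at fixed $v$ contribute

$$
\frac{2}{\sigma N}\left(\frac{c_x}{\alpha^2}+\frac{c_y}{\beta^2}\right)-\frac{4L}{\sigma N^2}.
$$

Using $\partial_vN=c_x'X^2/\alpha^4+c_y'Y^2/\beta^4-2\sigma L$, the derivatives through $v=V$ contribute

$$
\frac{4L}{\sigma N^2}-\frac{4\sigma'}{\sigma^3N}.
$$

The sum is $4[\ln(\alpha\beta/\sigma)]'/(\sigma^2N)=4\mu'/(\mu\sigma^2N)$. With Eq. (A2), this is Eq. (12).

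For the second cap, $|\nabla W|^2=4h^2N/A^{1/2}$. On the rim, therefore,

$$
|\nabla V||\nabla W|=\frac{4h}{A^{1/2}\sigma}=2(1+\Delta),
$$

which is Eq. (14).

## Appendix B: First order solution behind the shocks

As a check of Eq. (20), we solve the problem to first order in $\kappa$, in the manner of [15,16], without assuming invariance along $\Gamma$. The exact Minkowski coordinates behind shock 2 are

$$
\mathbf x=\mathbf X+v\nabla\Phi,\qquad u=U+\Phi+\tfrac12v|\nabla\Phi|^2,\qquad\Phi=Y-\ln r ,
$$

where $\nabla$ is now the Euclidean gradient.

In the gauge $h_{u\mu}=0$, the transverse perturbation obeys $(\nabla^2-2\partial_u\partial_v)h_{ij}=0$. Its data on $v=0$ are $h_{ij}=-2\kappa(u-\Phi)_+\partial_i\partial_j\ln|\mathbf X|$. The retarded solution is

$$
h_{ij}=-\frac{\kappa}{\pi v}\int_{F>0}d^2X\;\partial_i\partial_j\ln|\mathbf X|,\qquad
F=u-\Phi-\frac{|\mathbf x-\mathbf X|^2}{2v}.\tag{B1}
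$$

The domain $F>0$ is the part of the collision plane in the past of the field point.

Near the focus, the maximum of $F$ along a radial line is $T_\phi$ to leading order, and $\partial_r^2F=-r^{-2}-v^{-1}\simeq-2$. The domain is thus a strip of halfwidth $(T_\phi)_+^{1/2}$. For each $\phi$, the component along $\Gamma$ is the radial one. Integrating it across the strip gives

$$
2\psi=-\frac{2\kappa}{\pi}\int d\phi\;a\,(T_\phi)_+^{1/2},
$$

in agreement with Eq. (20).
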